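\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Ind{\mathrm{Ind}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\soc}{soc}

\title[Socle filtrations for split groups]
{The socle filtrations of principal series representations of split real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E46}
\keywords{principal series representation, socle filtration, weight filtration, $G_2$}

\begin{document}

\begin{abstract}
We determine the socle filtrations of all minimal principal series modules of
$SL(3,\R)$, $Sp(2,\R)$ and split $G_2$, with no condition on the infinitesimal
character. For a split group of any rank and a nonsingular rational
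infinitesimal character, we show that the socle filtration lies between two
shifts of the weight filtration. Their distance is bounded by an explicit number
of roots, and when this number is zero we obtain a formula for every floor.
Finally, we prove that all principal series modules of a split simple group are
rigid if and only if the group is of type $A_1$, $A_2$ or $B_2$.
\end{abstract}

\maketitle

\section{Introduction}

Once the composition factors of a module are known, one would like to know how
they are stacked. For a module $V$ of finite length, put $\soc^0V=0$ and let
$\soc^kV/\soc^{k-1}V$ be the largest semisimple submodule of $V/\soc^{k-1}V$.
This quotient is the $k$-th \emph{floor} of the socle filtration. The module is
\emph{rigid} if its socle and radical filtrations coincide. For principal series
modules of real reductive groups, the Kazhdan--Lusztig--Vogan (KLV) algorithm
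(\cite{LV}, \cite{V3}) gives the composition factors, but not the floors.

The floors are known for groups of real rank one (Collingwood \cite{C}). For
standard modules with nonsingular infinitesimal character, Beilinson and
Bernstein \cite{BB} identified the socle filtration with the weight filtration.
Casian and Collingwood \cite{CC} constructed and computed weight filtrations of
induced modules which need not be standard. Mui\'c \cite{Mu} studied composition
series for $Sp(2,\R)$ by means of intertwining operators. Hashimoto, Taniguchi
and Yamanaka \cite{HTY} found the floors of all minimal principal series modules
of $SL(3,\R)$ and $Sp(2,\R)$ with nonsingular integral infinitesimal character.
Recently Taniguchi \cite{T} treated the standard Whittaker modules of these two
groups and of split $G_2$, again for nonsingular integral infinitesimal
characters.

This paper has three objectives. The first is to remove the hypotheses of
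\cite{HTY} and to include the remaining split group of rank two. We obtain the
floors of \emph{every} minimal principal series module of $SL(3,\R)$, $Sp(2,\R)$
and $G_2$. The second is a result for all ranks. For nonsingular rational
parameters, the socle filtration differs from the weight filtration by at most
$c$ steps, where $c$ is the number of roots defined in \eqref{eq:c}. If $c=0$,
every floor is given by a formula in the Hecke module. The third is to decide
whether the pattern of \cite{HTY}, where every module is rigid and its floors are
its weight layers, holds in general. It does not: every split simple group not of
type $A_1$, $A_2$ or $B_2$ has a non-rigid principal series module. In rank at
least three we do not determine all floors when $c>0$ or when the infinitesimal
character is singular.

Our method uses no computation with $K$-types. As in \cite{CC}, and as for the
shuffled or twisted Verma modules of \cite{I} and \cite{AL}, we build principal
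series modules from standard ones by intertwining functors. Our use of purity
follows \cite{BB}. The bound by $c$ comes from a dimension estimate on the flag
variety of Vogan's dual group. Estimates on the dual side are used for $p$-adic
$GL_n$ in \cite{D}.

The paper is arranged as follows. Sections~\ref{sec:hecke} and \ref{sec:tools}
collect known results. Section~\ref{sec:general} proves the result for all ranks,
Theorem~\ref{thm:general}. Section~\ref{sec:singular} prepares the passage to
singular infinitesimal characters. The rank two results are
Theorem~\ref{thm:AB}, Theorem~\ref{thm:G2} and Proposition~\ref{prop:nonint}, in
Sections~\ref{sec:AB}--\ref{sec:nonint}. Section~\ref{sec:rigid} contains the
classification, Theorem~\ref{thm:rigid}.

We end with some notation. Let $G$ be the group of real points of a simply
connected split semisimple group, $K$ a maximal compact subgroup and $MAN$ a
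minimal parabolic subgroup. For a root $\alpha$, put
$m_\alpha=\check\alpha(-1)\in M$. For $\sigma\in\widehat M$ and
$\nu\in\mathfrak a^*$, let $I(\sigma,\nu)$ be the $(\mathfrak g,K)$-module of
$\Ind_{MAN}^G(\sigma\otimes e^{\nu+\rho}\otimes1)$. We call $\nu$
\emph{rational} (resp.\ \emph{integral}, \emph{nonsingular}) if all
$\langle\nu,\check\alpha\rangle$ are rational (resp.\ integers, non-zero). The
\emph{head} of a module is its largest semisimple quotient. The diagram
$Y_1\mid Y_2\mid\cdots\mid Y_r$ denotes a filtration with semisimple quotients
$Y_i$, listed \emph{from the bottom to the top}. Each $Y_i$ is written as the
list of its irreducible summands.

\section{Regular characters and the Hecke module}\label{sec:hecke}

Fix $(\sigma,\nu)$. Let $R$ be the set of roots with
$\langle\nu,\check\alpha\rangle\in\Z$, let $R^+$ be its positive part and $W_R$
its Weyl group. Simple reflections are taken with respect to $R^+$. For
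$\alpha\in R$ put
\[
\epsilon(\alpha)=\sigma(m_\alpha)(-1)^{\langle\nu,\check\alpha\rangle}.
\]
This sign is multiplicative in $\check\alpha$. We call $\alpha$ a \emph{parity
root} if $\epsilon(\alpha)=-1$. This is the condition for reducibility in
$SL(2,\R)$. Define
\begin{equation}\label{eq:c}
c(\sigma,\nu)=\#\{\alpha\in R^+ : \langle\nu,\check\alpha\rangle>0,\
\epsilon(\alpha)=1\}.
\end{equation}

Suppose $\nu$ is nonsingular. There is a unique $w\in W_R$ such that
$\lambda=w\nu$ is negative on $R^+$. The regular character
\begin{equation}\label{eq:gamma}
\gamma=(\sigma\otimes(\lambda-\nu)|_M,\ \lambda)
\end{equation}
of the split Cartan subgroup has the same sign function $\epsilon$. We write
$I(\gamma,w)$ for $I(\sigma,\nu)$. Thus $c(\sigma,\nu)$ counts the non-parity
roots $\alpha\in R^+$ with $w\alpha<0$. If $\nu$ is integral, $\gamma$ is
determined by $\lambda$ and the values of $\epsilon$ on the simple roots.

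For a regular character $\delta$ with infinitesimal character $\lambda$, let
$X(\delta)$ be the standard module which has a unique irreducible submodule
\cite{V1}. We denote this submodule by $\delta$ as well. A simple reflection $s$
\emph{lowers} $\delta$ if its root is either a real parity root, or a complex
root such that the cross action $s\times\delta$ is shorter than $\delta$. The
$\tau$-invariant $\tau(\delta)$ consists of the $s$ which lower $\delta$ or are
compact imaginary. A module is \emph{$s$-finite} if $s\in\tau(\delta)$ for all
its composition factors $\delta$.

The KLV algorithm produces a graded version $X_v(\delta)$ of the class of
$X(\delta)$. It equals $\delta$ plus a combination of shorter irreducible modules
with coefficients in $v^{-1}\Z_{\ge0}[v^{-1}]$. If $\delta'$ is shorter than
$\delta$, the coefficient of $v^{-1}\delta'$ in $X_v(\delta)$ is
$\mu(\delta,\delta')=\mu(\delta',\delta)=\dim\Ext^1(\delta,\delta')$. Distinct
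modules of equal length have no extension. We say that $\delta$ and $\delta'$ are
\emph{adjacent} if $\mu(\delta,\delta')\ne0$. The Hecke algebra of $W_R$ acts by
\begin{equation}\label{eq:H}
H_s\delta=\begin{cases}-v^{-1}\delta & (s\in\tau(\delta)),\\
v\delta+U_s\delta & (s\notin\tau(\delta)),\end{cases}
\qquad
U_s\delta=\sum_{\delta':\,s\in\tau(\delta')}\mu(\delta,\delta')\,\delta'.
\end{equation}
We put $H_w=H_{s_k}\cdots H_{s_1}$ for a reduced expression $w=s_k\cdots s_1$.
If $s$ lowers $\delta$, then (\cite{LV}, \cite{V3})
\begin{equation}\label{eq:std}
H_sX_v(\delta)=\begin{cases}X_v(s\times\delta) & (\text{complex root}),\\
v^{-1}X_v(s\times\delta)+(1-v^{-2})\sum X_v(\delta') & (\text{real root}),
\end{cases}
\end{equation}
where $\delta'$ runs over the Cayley transforms of $\delta$ through $s$. If $s$
does not lower $\delta$, then $H_sX_v(\delta)$ is a combination of the $X_v$ of
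$\delta$, of $s\times\delta$ and of the Cayley transforms, with coefficients in
$v\Z[v^{-1}]$. For a real non-parity root it is $vX_v(\delta)$.

\section{Tools}\label{sec:tools}

Everything in this section is known. In the first three subsections $\lambda$ is
rational and nonsingular, and all modules have infinitesimal character $\lambda$.

\subsection{Weight filtrations}
Localization identifies our modules with $K$-equivariant twisted
$\mathcal D$-modules on the flag variety. We call a module \emph{mixed} if it is
given the structure of a mixed Hodge module (see \cite{BB}, \cite{DV}). We use
\emph{degree} for minus the weight. Irreducible modules are normalized to have
degree $0$, by allowing half Tate twists.

\begin{itemize}
\item[(W1)] A mixed module $V$ has a finite decreasing filtration by submodules
$V_{\ge d}$ with semisimple quotients $V_d$. Put $[V]=\sum v^d[V_d]$. The module
$X(\delta)$ is mixed and $[X(\delta)]=X_v(\delta)$. The groups $\Hom$ and
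$\Ext^1$ between mixed modules are mixed Hodge structures, compatibly with long
exact sequences.
\item[(W2)] For irreducible $\delta$ and $\delta'$, the group
$\Ext^1(\delta,\delta')$ is pure of degree $-1$.
\end{itemize}
Here (W2) is a consequence of pointwise purity. It is a form of the theorem that
the socle filtration of $X(\delta)$ is its weight filtration \cite[\S5]{BB}.

\subsection{Intertwining functors}
For a simple reflection $s$, the intertwining functor and its inverse give a
right exact functor $\cF_s$ and its right adjoint $\cH_s$. The functor $\cH_s$
has one higher derived functor $\cH_s^1$. These functors and the adjunction lift
to mixed modules. (A simple root of $R^+$ is first made simple in the full root
system by the functors for nonintegral roots. These are equivalences which
preserve standard modules and weights.) The following properties are found in
\cite{LV}, \cite{CC}, \cite[Chapter~3]{Mi} and \cite[\S\S2,7]{HMSW}.

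\begin{itemize}
\item[(W3)] If $s\in\tau(\delta)$, then $\cH_s\delta=\cF_s\delta=0$. Otherwise
$[\cH_s\delta]=v\delta+U_s\delta$ and $[\cF_s\delta]=v^{-1}\delta+U_s\delta$. For
every $V$ we have $[\cH_sV]-[\cH^1_sV]=H_s[V]$, with $v=1$ if $V$ is not mixed.
There is a natural map $V\to\cH_sV$ with $s$-finite kernel and cokernel.
\item[(W4)] $I(\gamma,e)=X(\gamma)$. If $sw>w$, then
$\cH_sI(\gamma,w)\simeq I(\gamma,sw)$ and $\cH^1_sI(\gamma,w)=0$. If $s$ is not a
parity root for $\gamma$, then $I(\gamma,ws)\simeq I(\gamma,w)$.
\item[(W5)] If $s$ lowers $\delta$, then $X(\delta)$ maps onto
$X(s\times\delta)$ in the complex case, and onto the sum of the $X(\delta')$ over
the Cayley transforms in the real case. The kernel is $s$-finite. This is a map of
mixed modules when the degrees of the target are lowered by one.
\end{itemize}
The reason for (W4) is that a principal series module is the space of sections of
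a direct image from the open $K$-orbit. This orbit is affine, so there is no
higher cohomology, and the intertwining functors which lead to the antidominant
chamber preserve derived global sections.

By (W3) and (W4), $I(\gamma,w)$ is mixed and
\begin{equation}\label{eq:class}
[I(\gamma,w)]=H_wX_v(\gamma).
\end{equation}
Moreover,
\begin{equation}\label{eq:free}
\begin{gathered}
I(\gamma,w)\text{ has no non-zero $s$-finite submodule if }sw<w,\\
\text{and no non-zero $s$-finite quotient if }sw>w.
\end{gathered}
\end{equation}
The first claim follows by adjunction. The second holds because $\cH_s^1$ is
right exact and does not kill $s$-finite irreducible modules.

\subsection{Vogan duality}\label{sub:vogan}
By \cite{V4}, there are a complex group with root system $\check R$, a symmetric
subgroup $\check K$, and a map $\delta\mapsto O_\delta$ from the block of
$\gamma$ to the $\check K$-orbits on the flag variety of that group. The map
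respects cross actions and Cayley transforms, and it exchanges real and imaginary
roots. Real parity roots of $\delta$ correspond to noncompact imaginary roots of
$O_\delta$. A complex simple root lowers $\delta$ if and only if it raises
$O_\delta$.

\subsection{Dual principal series}
Let $D$ be the contragredient functor, twisted by the automorphism of
\cite[Chapter~I, Corollary~7.5]{BW}. It is exact and contravariant, and it fixes
each irreducible module. For the groups of rank two,
$DI(\sigma,\nu)\simeq I(w_0\sigma,w_0\nu)$, where $w_0$ is the longest element of
the Weyl group (compare \cite[\S4]{HTY}). Hence, for integral $\nu$,
\begin{equation}\label{eq:dual}
DI(\gamma,w)\simeq I(\gamma^*,ww_0),
\end{equation}
where $\gamma^*$ has the sign function $\epsilon\circ w_0$. For $Sp(2,\R)$ and
$G_2$ we have $\gamma^*=\gamma$. The head of $V$ is isomorphic to $\soc DV$, and
$V$ is rigid if and only if the floors of $DV$ are those of $V$ in reverse order.

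\section{Socle filtrations in arbitrary rank}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $\nu$ be rational and nonsingular, and let $V=I(\sigma,\nu)=I(\gamma,w)$. Let
$d_0$ be the highest power of $v$ in $H_wX_v(\gamma)$. Then
$0\le d_0\le c(\sigma,\nu)$, and
\[
V_{\ge d_0+1-k}\subset\soc^kV\subset V_{\ge1-k}\qquad(k\ge1).
\]
In particular, if $c(\sigma,\nu)=0$, or more generally if $d_0=0$, then the
$k$-th floor of $V$ is the coefficient of $v^{1-k}$ in $H_wX_v(\gamma)$.
\end{theorem}

For example, let $G=SL(n,\R)$, let $\nu_1,\dots,\nu_n$ be distinct integers, and
let $\sigma=\prod\mathrm{sgn}^{\sigma_i}$. Divide the indices into two classes by
the parity of $\sigma_i+\nu_i$. Then $c(\sigma,\nu)=0$ exactly when $\nu_i$
increases along each class. The two classes may be interleaved in any way.

We prove the theorem by three lemmas.

\begin{lemma}\label{lem:pure}
Let $V$ be mixed and $\soc V\subset V_{\ge d_1}$. Then
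$\soc(V/V_{\ge d})=V_{d-1}$ for all $d\le d_1+1$. In particular, if the socle lies
in the highest degree of $V$, the floors are the $V_d$ in decreasing order of $d$.
\end{lemma}
\begin{proof}
For irreducible $\delta$, consider the exact sequence
\[
\Hom(\delta,V)\to\Hom(\delta,V/V_{\ge d})\to\Ext^1(\delta,V_{\ge d}).
\]
The first term has degrees $\ge d_1\ge d-1$ by hypothesis. The last has degrees
$\ge d-1$ by (W2). So the middle term has degrees $\ge d-1$. This means that the
socle of $V/V_{\ge d}$ is contained in the semisimple submodule $V_{d-1}$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\soc I(\gamma,w)\subset I(\gamma,w)_{\ge0}$.
\end{lemma}
\begin{proof}
Let $w=s_k\cdots s_1$ be reduced and let $\delta$ be irreducible. By (W4),
\[
\Hom(\delta,I(\gamma,w))=\Hom(Y,X(\gamma)),\qquad
Y=\cF_{s_1}\cdots\cF_{s_k}\delta.
\]
Each $\cF_s$ is right exact, and by (W3) it does not raise degrees. Hence $Y_d=0$
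for $d>0$. The space $\Hom(Y,X(\gamma))$ has a filtration whose quotients embed in
the spaces $\Hom(Y_d,X(\gamma))=\Hom(Y_d,\gamma)$. These have degree $-d\ge0$.
\end{proof}

\begin{lemma}\label{lem:upper}
$d_0\le c(\sigma,\nu)$.
\end{lemma}
\begin{proof}
Expand $H_{s_k}\cdots H_{s_1}X_v(\gamma)$ in standard classes, one factor at a
time. Each term belongs to a sequence $\gamma=\delta_0,\delta_1,\dots,\delta_k$.
By \eqref{eq:std} and the remark after it, its coefficient has degree at most
\[
p=\#\{i : s_i\text{ does not lower }\delta_{i-1}\}.
\]
Since $X_v(\delta_k)$ contains no positive power of $v$, it suffices to prove
$p\le c(\sigma,\nu)$.

We work on the dual flag variety of Section~\ref{sub:vogan}. An \emph{$s$-line}
is a fibre of the projection to the partial flag variety of type $s$. Let
$y\in O_{\delta_{i-1}}$, and let $\ell$ be the $s_i$-line through $y$. If $s_i$
lowers $\delta_{i-1}$, it is a complex ascent or noncompact imaginary for
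$O_{\delta_{i-1}}$. Then $\delta_i$ is the cross action or a Cayley transform,
and its orbit meets $\ell\setminus\{y\}$. Otherwise $O_{\delta_{i-1}}\cap\ell$ is
open in $\ell$, and again $O_{\delta_i}$ meets $\ell\setminus\{y\}$.

Fix $y_k\in O_{\delta_k}$. For $i=k,\dots,1$, choose
$y_{i-1}\in O_{\delta_{i-1}}$ on the $s_i$-line through $y_i$, with
$y_{i-1}\ne y_i$. This is always possible by $\check K$-equivariance, and in $p$
of the steps the choices form a curve. As the word is reduced, $y_0$ determines
the whole chain. Also, $y_0$ lies in the Schubert cell $C(y_k)$ of points $x$ such
that $(x,y_k)$ is in relative position $w^{-1}$. Therefore
\[
p\le\dim\bigl(O_\gamma\cap C(y_k)\bigr).
\]

Let $x\in O_\gamma$. All roots of $O_\gamma$ are imaginary, so the Borel subgroup
$B_x$ has a maximal torus $T$ whose Lie algebra lies in that of $\check K$. On the
cell of points $y$ with $x\in C(y)$, the function
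\[
y\mapsto\dim\bigl(T_xO_\gamma\cap T_xC(y)\bigr)
\]
is upper semicontinuous and $T$-invariant. The closure of every $T$-orbit in this
cell contains its $T$-fixed point $y^\circ$, so the function is largest there.
Now $T_xO_\gamma$ is spanned by the negative compact root vectors, and
$T_xC(y^\circ)$ by the root vectors for the $-\check\alpha$ with $\alpha\in R^+$
and $w\alpha<0$. Compact roots correspond to non-parity roots. Hence the maximum
is $c(\sigma,\nu)$, and this bounds $\dim(O_\gamma\cap C(y_k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemmas~\ref{lem:lower} and \ref{lem:upper} give $0\le d_0\le c(\sigma,\nu)$. The
first inclusion holds because the $V_d$ are semisimple. By Lemmas~\ref{lem:pure}
and \ref{lem:lower}, $\soc^k(V/V_{\ge1})=V_{\ge1-k}/V_{\ge1}$. Since $\soc^kV$
maps into this submodule, the second inclusion follows.
\end{proof}

\section{Singular infinitesimal characters}\label{sec:singular}

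From here to Section~\ref{sec:nonint}, $G$ is $SL(3,\R)$, $Sp(2,\R)$ or $G_2$.
The module $I(\sigma,0)$ is unitary, so it has a single floor. Let $\nu\ne0$ be
singular. Choose $w\in W_R$ such that $w\nu$ is non-positive on $R^+$. Exactly one
simple reflection $u$ fixes $w\nu$, and we may assume $uw<w$. Choose $\lambda$
negative on $R^+$ such that $\lambda-w\nu$ is a weight, and define $\gamma$ by
\eqref{eq:gamma}.

Let $\Psi_u$ be the translation functor from $\lambda$ to $w\nu$. We recall its
properties (\cite[Chapter~7]{V1}, \cite[Chapter~3]{Mi}). It is exact. It kills
$\delta$ if $u\in\tau(\delta)$, and it sends the other irreducible modules to
pairwise inequivalent irreducible modules, for which we keep the same names. Every
submodule of $\Psi_uV$ comes from a submodule of $V$. Finally,
\[
I(\sigma,\nu)\simeq\Psi_uI(\gamma,w)\simeq\Psi_uI(\gamma,uw).
\]
For integral $\nu$, formula \eqref{eq:dual} remains true with $\Psi_u$ applied to
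both principal series modules.

\begin{lemma}\label{lem:sing}
Let $V=I(\gamma,w)$ with $uw<w$, and let $Y=\Psi_uV$.
\begin{enumerate}
\item $\soc Y=\Psi_u\soc V$.
\item Suppose $Y$ has a filtration $Y_1\mid\cdots\mid Y_r$ with all $Y_i\neq0$
and $Y_1=\soc Y$. If $r\le2$, the $Y_i$ are the floors. The same holds if $r=3$,
$Y_3$ is the head, and $Y_3$ is irreducible or consists of two inequivalent
modules exchanged by an automorphism of $G$ which preserves $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An irreducible submodule of $Y$ is $\Psi_uV'$ for some $V'\subset V$. By
\eqref{eq:free}, $\Psi_u$ does not kill $\soc V'$. So
$\Psi_uV'=\Psi_u\soc V'$.

(2) The case $r\le2$ is clear. For $r=3$, the radical $Y_1\mid Y_2$ is contained
in $\soc^2Y$ but not in $\soc Y$. Hence $Y/\soc^2Y$ is a non-zero quotient of
$Y_3$. It is preserved by the automorphism, so it is $Y_3$.
\end{proof}

We apply (2) to the filtration by the $\Psi_uV_{\ge d}$, which we call the
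\emph{degree filtration} of $Y$.

The tables below concern integral $\nu$. The simple reflections are $s$ and $t$.
The third column gives the floors of $I(\gamma,w)$, and the fourth gives those of
$\Psi_uI(\gamma,w)$. When a row contains two elements $w$, the modules are
isomorphic by (W4), and we compute degrees with the first. If there is no parity
root, the principal series module is irreducible \cite{SV}, and we omit it.

\section{Determination of the socle filtration. $SL(3,\R)$ and $Sp(2,\R)$}
\label{sec:AB}

We number the irreducible modules as in \cite{HTY}.

For $SL(3,\R)$, the characters $3$, $4$ and $5$ have the simple parity roots
$\{s,t\}$, $\{s\}$ and $\{t\}$. These sets are also their $\tau$-invariants, and
$\tau(0)=\emptyset$, $\tau(1)=\{t\}$, $\tau(2)=\{s\}$. The data are symmetric
under $s\leftrightarrow t$, $1\leftrightarrow2$, $4\leftrightarrow5$, and
\[
U_s0=2,\qquad U_s1=3+4,\qquad U_s5=2.
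\]

For $Sp(2,\R)$, let $s$ be short and $t$ long. The characters $10$, $11$ and $4'$
have the simple parity roots $\{s,t\}$, $\{s\}$ and $\{t\}$. The $s$-finite
irreducible modules are $2,3,4,7,8,10,11,2',3'$, and the $t$-finite ones are
$5,6,9,10,4'$. An automorphism of $G$ preserves every principal series module and
exchanges the members of the pairs $(0,1)$, $(2,3)$, $(5,6)$, $(7,8)$, $(0',1')$
and $(2',3')$ (the horizontal symmetry of \cite{HTY}). Up to this symmetry,
\begin{align*}
U_s:&\quad 0\mapsto4,\quad 5\mapsto2+7,\quad 9\mapsto4+10+11,\quad
0'\mapsto2',\quad 4'\mapsto2'+3',\\
U_t:&\quad 0,2\mapsto5,\quad 4,11\mapsto9,\quad 7\mapsto5+10,\quad
2'\mapsto4',
\end{align*}
and $U_t$ annihilates $0'$. The module $4$ is not adjacent to $2$ or $3$.

\begin{theorem}\label{thm:AB}
For integral $\nu\ne0$, the floors of the reducible principal series modules of
$SL(3,\R)$ are given by Table~\ref{tab:A} and its image under the symmetry. Those
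of $Sp(2,\R)$ are given by Table~\ref{tab:B}. All these modules are rigid.
\end{theorem}

\begin{table}[ht]
\caption{$SL(3,\R)$}\label{tab:A}
$\begin{array}{|c|l|l|l|}\hline
\gamma & w & I(\gamma,w) & u:\ \Psi_uI(\gamma,w)\\ \hline
3 & e & 3\mid1,2\mid0 & \\
 & s & 1\mid0,4 & s:\ 1\mid0\\
 & ts & 0,4\mid1 & t:\ 0,4\\
 & w_0 & 0\mid1,2\mid3 & s:\ 0\mid1\\ \hline
4 & e,\ t & 4\mid1\mid0 & t:\ 4\mid0\\
 & s,\ st & 1\mid0,3\mid2 & s:\ 1\mid0\\
 & ts,\ w_0 & 0\mid2\mid5 & s:\ 0\mid5\qquad t:\ 0\mid2\\ \hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{$Sp(2,\R)$}\label{tab:B}
$\begin{array}{|c|l|l|l|}\hline
\gamma & w & I(\gamma,w) & u:\ \Psi_uI(\gamma,w)\\ \hline
10 & e & 10\mid7,8,9\mid4,4,5,6\mid0,1 & \\
 & s & 9\mid4,5,6,11\mid0,1,2,3 & s:\ 9\mid5,6\mid0,1\\
 & ts & 4,11\mid0,1,2,3,9\mid5,6 & t:\ 4,11\mid0,1,2,3\\
 & sts & 0,1,9\mid4,4,5,6,10\mid7,8 & s:\ 0,1,9\mid5,6\\
 & t & 7,8\mid4,4,5,6,10\mid0,1,9 & t:\ 7,8\mid4,4\mid0,1\\
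 & st & 5,6\mid0,1,2,3,9\mid4,11 & s:\ 5,6\mid0,1,9\\
 & tst & 0,1,2,3\mid4,5,6,11\mid9 & t:\ 0,1,2,3\mid4,11\\
 & w_0 & 0,1\mid4,4,5,6\mid7,8,9\mid10 & s:\ 0,1\mid5,6\mid9\\
 & & & t:\ 0,1\mid4,4\mid7,8\\ \hline
11 & e,\ t & 11\mid2,3,9\mid4,5,6\mid0,1 & t:\ 11\mid2,3,4\mid0,1\\
 & s,\ st & 9\mid4,5,6,10\mid0,1,7,8\mid4 & s:\ 9\mid5,6\mid0,1\\
 & ts,\ tst & 4\mid0,1,7,8\mid4,5,6,10\mid9 & t:\ 4\mid0,1,7,8\mid4\\
 & sts,\ w_0 & 0,1\mid4,5,6\mid2,3,9\mid11 & s:\ 0,1\mid5,6\mid9\\
 & & & t:\ 0,1\mid2,3,4\mid11\\ \hline
4' & e,\ s & 4'\mid2',3'\mid0',1' & s:\ 4'\mid0',1'\\
 & t,\ ts & 2',3'\mid0',1',4' & t:\ 2',3'\mid0',1'\\
 & st,\ sts & 0',1',4'\mid2',3' & s:\ 0',1',4'\\
 & tst,\ w_0 & 0',1'\mid2',3'\mid4' & s:\ 0',1'\mid4'\\
 & & & t:\ 0',1'\mid2',3'\\ \hline
\end{array}$
\end{table}

The third columns are the main results of \cite{HTY}. We derive them again,
because we need the degrees.

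\begin{proof}
The rows with $w=e$ list $X_v(\gamma)$ in the degrees $0,-1,-2,\dots$. Applying
\eqref{eq:H} repeatedly, one finds that the third column lists $H_wX_v(\gamma)$ by
decreasing degree. For instance,
\[
H_s\bigl(3+v^{-1}(1+2)+v^{-2}\,0\bigr)=1+v^{-1}(0+4),
\]
where the digits are names of modules. In every row not containing $w_0$, the
highest degree is $0$, so Theorem~\ref{thm:general} applies. In the rows
containing $w_0$, the socle consists of modules with empty $\tau$-invariant, by
\eqref{eq:free}. These occur only in the highest degree, so Lemma~\ref{lem:pure}
applies. This proves the third columns.

By Lemma~\ref{lem:sing}(1), the fourth columns give the correct socles. By
\eqref{eq:dual}, their last terms are the heads. The degree filtration of
$\Psi_uI(\gamma,w)$ is obtained by deleting the $u$-finite modules from the third
column. It is the filtration in the table, except for
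\[
\Psi_tI(11,t):\ 11\mid2,3\mid4\mid0,1
\qquad\text{and}\qquad
\Psi_tI(11,w_0):\ 0,1\mid4\mid2,3\mid11.
\]
Here $4$ and $2,3$ lie in consecutive degrees and are not adjacent. So the two
middle terms together form a semisimple subquotient, and we may merge them. Now
Lemma~\ref{lem:sing}(2) applies to every entry. Rigidity follows by comparing each
entry with its dual.
\end{proof}

The module $\Psi_tX(11)$ shows that, on a wall, the socle filtration of a standard
module need not be its degree filtration.

\section{Determination of the socle filtration. $G_2$}\label{sec:G2}

The block of a finite dimensional module $f$ has twelve elements (see \cite{V5}).
We denote them by $f$, $g$, $a_i$ and $b_i$ $(0\le i\le4)$. The subscript is the
length, and $g$ is the large discrete series module. The data are symmetric under
$s\leftrightarrow t$, $a_i\leftrightarrow b_i$. Up to this symmetry, the lowering
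relations are
\begin{equation}\label{eq:chain}
f,\,a_4\xrightarrow{\ t\ }a_3\xrightarrow{\ s\ }a_2\xrightarrow{\ t\ }a_1
\xrightarrow{\ s\ }a_0,\,g.
\end{equation}
The outer arrows are Cayley transforms and the inner ones are complex. The root
$t$ is compact for $a_0$. The split characters $f$, $b_4$ and $a_4$ have the
simple parity roots $\{s,t\}$, $\{s\}$ and $\{t\}$. Thus $\tau(g)=\emptyset$,
$\tau(f)=\{s,t\}$, and $\tau(a_i)$ is $\{s\}$ for odd $i$ and $\{t\}$ for even
$i$. The KLV algorithm gives, in the degrees $0,-1,\dots$,
\begin{gather*}
X_v(a_1):\ a_1\mid a_0\,g,\qquad X_v(a_2):\ a_2\mid a_1b_1\mid g,\\
X_v(a_3):\ a_3\mid a_2b_0b_2\mid a_1b_1\mid g,
\end{gather*}
and $X_v(f)$ and $X_v(b_4)$ are the rows $w=e$ of Table~\ref{tab:G}. The terms of
degree $-1$ give all adjacent pairs. Hence
\[
U_s:\quad g,a_0\mapsto a_1,\quad a_2\mapsto a_1+a_3,\quad a_4\mapsto a_3,\quad
b_1\mapsto b_0+b_2,\quad b_3\mapsto b_2+b_4+f.
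\]

\begin{theorem}\label{thm:G2}
For integral $\nu\ne0$, the floors of the reducible principal series modules of
$G_2$ are given by Table~\ref{tab:G} and its image under the symmetry. Among those
with nonsingular $\nu$, the non-rigid ones are $I(f,s)$, $I(f,ststs)$ and their
images under the symmetry.
\end{theorem}

\begin{table}[ht]
\caption{$G_2$}\label{tab:G}
$\begin{array}{|c|l|l|l|}\hline
\gamma & w & I(\gamma,w) & u:\ \Psi_uI(\gamma,w)\\ \hline
f & e & f\mid a_3b_3\mid a_0a_2b_0b_2\mid a_1b_1\mid g & \\
 & s & b_3\mid a_0a_2b_2b_4\mid a_1a_1b_1\mid g
   & s:\ b_3\mid a_0a_2\mid b_1\mid g\\
 & ts & b_2b_4\mid a_1a_1b_1b_3\mid a_0a_2g & t:\ b_2b_4\mid a_1a_1\mid g\\
 & sts & b_1b_3\mid a_0a_2b_0b_2fg\mid a_1a_3 & s:\ b_1b_3\mid a_0a_2g\\
 & tsts & b_0b_2g\mid a_1a_3b_1b_1\mid a_2a_4 & t:\ b_0b_2g\mid a_1a_3\\
 & ststs & b_1g\mid a_1a_4b_1\mid a_2b_0b_2\mid a_3
   & s:\ b_1g\mid a_4b_1\mid a_2\\
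 & w_0 & g\mid a_1b_1\mid a_0a_2b_0b_2\mid a_3b_3\mid f
   & s:\ g\mid a_0b_1\mid a_2\mid b_3\\ \hline
b_4 & e,\ t & b_4\mid a_1b_3\mid a_0a_2b_2\mid a_1b_1\mid g
   & t:\ b_4\mid a_1\mid b_2\mid a_1\mid g\\
 & s,\ st & b_3\mid a_0a_2b_2f\mid a_1a_3b_1\mid b_0g
   & s:\ b_3\mid a_0a_2\mid b_1\mid g\\
 & ts,\ tst & b_2\mid a_1a_3b_1\mid a_2a_4b_0g\mid b_1
   & t:\ b_2\mid a_1a_3\mid b_0g\\
 & sts,\ stst & b_1\mid a_2a_4b_0g\mid a_1a_3b_1\mid b_2
   & s:\ b_1\mid a_2a_4g\mid b_1\\
 & tsts,\ tstst & b_0g\mid a_1a_3b_1\mid a_0a_2b_2f\mid b_3
   & t:\ b_0g\mid a_1a_3\mid b_2\\
 & ststs,\ w_0 & g\mid a_1b_1\mid a_0a_2b_2\mid a_1b_3\mid b_4
   & s:\ g\mid a_0b_1\mid a_2\mid b_3\\
 & & & t:\ g\mid a_1\mid b_2\mid a_1\mid b_4\\ \hline
\end{array}$
\end{table}

\subsection{Proof of Theorem~\ref{thm:G2}. The nonsingular case}\label{sub:reg}
Apply \eqref{eq:H} repeatedly to the rows $w=e$. With one exception, the third
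column lists $H_wX_v(\gamma)$ by decreasing degree, and the highest degree is $0$
unless the row contains $w_0$. These rows are proved as in Theorem~\ref{thm:AB}.
The exception is $V=I(f,ststs)$, for which
\begin{equation}\label{eq:V}
[V]=v\,g+(a_1+2b_1)+v^{-1}(a_2+a_4+b_0+b_2)+v^{-2}a_3.
\end{equation}

By (W3) and (W4), there is a map $V\to I(f,w_0)=DX(f)$ with $t$-finite kernel $Z$
and $t$-finite cokernel. By (W5), $DX(a_3)$ is a submodule of $DX(f)$ with
$t$-finite quotient. Since $V$ has no $t$-finite quotient, the image lies in
$DX(a_3)$. It is all of $DX(a_3)$, because the head $a_3$ of that module is not
$t$-finite. So we have an exact sequence
\begin{equation}\label{eq:Z}
0\to Z\to V\to DX(a_3)\to0,
\end{equation}
and the composition factors of $Z$ are $b_1$ and $a_4$. By Lemma~\ref{lem:lower}
and \eqref{eq:V}, $a_4$ is not in the socle. Hence the floors of $Z$ are
$b_1\mid a_4$.

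As a submodule of $I(f,w_0)$, the module $DX(a_3)$ has the floors
$g\mid a_1b_1\mid a_2b_0b_2\mid a_3$. It is multiplicity free, so the preimage of
$\soc^kDX(a_3)$ in $V$ is $V_{\ge2-k}+Z$. This preimage contains $\soc^kV$. For
$k\ge2$ it has at most $k$ floors, so it equals $\soc^kV$. For $k=1$ we get
$\soc V=V_1\oplus\soc Z=g\oplus b_1$. This is the entry in the table. The claim on
rigidity follows from \eqref{eq:dual}.

\subsection{Proof of Theorem~\ref{thm:G2}. The singular case}
The socles are given by Lemma~\ref{lem:sing}(1), and the heads by duality.
Lemma~\ref{lem:sing}(2) settles $\Psi_sI(f,sts)$, $\Psi_tI(f,tsts)$,
$\Psi_sI(b_4,sts)$ and $\Psi_tI(b_4,tsts)$.

For the other entries we use the following fact. The head of $X(f)$ is $g$, and
$X(a_2)$ is a quotient of $X(f)$ by (W5) and \eqref{eq:chain}. So $\Psi_sX(a_2)$
has irreducible head, irreducible socle and length three. Therefore
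\begin{equation}\label{eq:uni}
\Psi_sX(a_2):\ a_2\mid b_1\mid g\quad\text{and}\quad
\Psi_tX(b_2):\ b_2\mid a_1\mid g\quad\text{are uniserial.}
\end{equation}

(a) \emph{$\Psi_sI(f,s)$, $\Psi_sI(b_4,s)$ and their duals.} By (W5), both modules
are isomorphic to $Y=\Psi_sX(b_3)\simeq\Psi_sX(f)$. Its degree filtration is
$b_3\mid a_0a_2\mid b_1\mid g$, its socle is $b_3$, and it maps onto
$\Psi_sX(a_2)$. By \eqref{eq:uni}, the degree filtration gives the floors.

The dual $DY=\Psi_sI(f,w_0)\simeq\Psi_sI(b_4,w_0)$ also has four floors. It has
socle $g$ and contains the uniserial module $g\mid b_1\mid a_2$. In $I(f,w_0)$,
the factors $a_0$ and $b_1$ lie in consecutive degrees and are not adjacent. So
$I(f,w_0)$ has a submodule with the factors $g$, $a_1$ and $a_0$. Hence $a_0$ is
in the second floor of $DY$, and $b_3$ must be in the fourth.

(b) \emph{$\Psi_sI(f,ststs)$ and $\Psi_tI(f,ts)$.} The first module has socle
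$b_1\oplus g$. By Section~\ref{sub:reg}, $a_4$ and the other copy of $b_1$ lie in
its second floor. By \eqref{eq:Z}, it maps onto
$\Psi_sDX(a_3)\simeq\Psi_sDX(a_2)$, which is uniserial. So $a_2$ is in the third
floor. Up to the symmetry, the second module is dual to the first. It therefore
has three floors. Its degree filtration $b_2b_4\mid a_1a_1\mid g$ begins with the
socle and ends with an irreducible module, so it gives the floors.

(c) \emph{$\Psi_tI(b_4,ts)$.} The degree filtration is
$b_2\mid a_1a_3\mid b_0g$, the socle is $b_2$, and the head is $b_0\oplus g$. The
factor $a_1$ is not in the head and is not adjacent to $b_0$. So $g$ extends it
non-trivially. In the same way $a_3$ is not adjacent to $g$, so $b_0$ extends it
non-trivially. Thus $b_0$ and $g$ are both in the third floor.

(d) \emph{$\Psi_tX(b_4)$ and its dual $\Psi_tI(b_4,w_0)$.} We show that these are
uniserial. The first has socle $b_4$. It maps onto the uniserial module
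$\Psi_tX(b_2)$, with kernel $b_4\mid a_1$. So it suffices to prove that every
submodule of $X(b_4)_{\ge-2}$ which has the factor $b_2$ also has the factor $a_1$.

Suppose not, and let $Y$ be a minimal counterexample. Its head is $b_2$, so its
factors are among $b_2$, $b_3$ and $b_4$. By left exactness and (W4), $\cH_tY$ is
a submodule of $\cH_tX(b_4)\simeq X(b_4)$. By (W3), its factors are among $b_1$,
$b_2$, $b_3$ and $b_4$. The factor $b_1$ does occur, since it occurs in $H_t[Y]$.
So $X(b_4)$ has a submodule with the factor $b_1$ and without the factor $a_2$.

Now consider the surjections given by (W5),
\[
X(b_4)\to X(b_3)\leftarrow X(f)\to X(a_2).
\]
Each of these four modules contains $b_1$ and $a_2$ exactly once. Take the image
of our submodule in $X(b_3)$, then the preimage in $X(f)$, then the image in
$X(a_2)$. We obtain a non-zero submodule of $X(a_2)$ without the factor $a_2$.
This is impossible, because $a_2$ is the socle. The proof is complete. \qed

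By (a), the standard module $\Psi_sX(f)$ is not rigid. This cannot happen for a
standard principal series module of $G_2$ with nonsingular integral parameter.

\section{Nonintegral infinitesimal characters}\label{sec:nonint}

Let $\nu\in\mathfrak a^*$ be any nonintegral parameter. Then $R$ is empty, or of
type $A_1$ or $A_1\times A_1$, or $G=G_2$ and $R$ is of type $A_2$.

\begin{proposition}\label{prop:nonint}
\begin{enumerate}
\item If $R$ is of type $A_2$, the floors are given by Table~\ref{tab:A} and its
image under the symmetry, unless there is no parity root.
\item In the other cases there is at most one positive parity root $\alpha$. If
there is one and $\langle\nu,\check\alpha\rangle=0$, then $I(\sigma,\nu)$ is
semisimple. If $\langle\nu,\check\alpha\rangle\neq0$, then $I(\sigma,\nu)$ is
rigid with two floors. One floor is the Langlands subquotient. It is the socle if
$\langle\nu,\check\alpha\rangle<0$, and the head otherwise. The other floor is
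irreducible, except for a long root $\alpha$ of $Sp(2,\R)$, when it has length
two.
\item If there is no parity root, $I(\sigma,\nu)$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the criterion of Speh and Vogan \cite[Theorem~1.1]{SV}. It implies that a
standard module with nonsingular infinitesimal character is irreducible if it has
neither a complex integral root nor a real parity root. Together with translation,
this gives (3).

(1) Here $\nu$ is rational. The coroots of $R$ span a sublattice of index three,
so the $m_\alpha$ with $\alpha\in R$ generate $M$. Hence the split regular
characters correspond to the four sign functions. For distinct
$\alpha,\beta\in R^+$ we have $\alpha(m_\beta)=-1$. So every Cayley transform is
of type II, and it leads to a connected Cartan subgroup. The block therefore has
six elements, with the same cross actions and Cayley transforms as for $SL(3,\R)$.
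Its Hecke module is then the same. For Table~\ref{tab:A} we used only this module
and general facts, and the singular entries needed only the socles. So the same
proof applies.

(2) If $R^+=\{\alpha,\beta\}$, then $\check\alpha+\check\beta$ is twice a
nonintegral coroot. So $m_\alpha=m_\beta$ and
$\langle\nu,\check\alpha+\check\beta\rangle$ is odd. Exactly one of $\alpha$ and
$\beta$ is therefore a parity root. This proves the first claim.

Suppose first that $\nu$ is nonsingular. The integral intertwining operators for
all walls other than that of $\alpha$ are isomorphisms. So we may assume that
$\alpha$ is simple. By duality we may assume $\langle\nu,\check\alpha\rangle<0$.
Then $I(\sigma,\nu)$ is a standard module, and it has a unique irreducible
submodule. Inducing in stages, we get
\[
0\to\Ind F\to I(\sigma,\nu)\to\Ind E\to0.
\]
Here $F$ is the finite dimensional constituent and $E$ the discrete series part
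for the Levi subgroup of $\alpha$. The module $\Ind F$ is the image of the
operator for $\alpha$. Up to isomorphisms this is the long intertwining operator,
so $\Ind F$ is the Langlands submodule. The module $E$ has two summands if
$\alpha$ is a long root of $Sp(2,\R)$, and is irreducible otherwise. For each
summand, $\alpha$ is imaginary. If $\beta$ is present, it is real, and it remains
a non-parity root because $\check\alpha\pm\check\beta$ are not coroots
(Section~\ref{sub:vogan}). So each summand induces irreducibly.

Translation to the wall of $\alpha$ kills $\Ind F$. Translation to the wall of
$\beta$ kills no factor. This gives the singular cases.
\end{proof}

\section{Rigidity}\label{sec:rigid}

We return to groups of arbitrary rank.

\begin{theorem}\label{thm:rigid}
Let $G$ be simple. All minimal principal series modules of $G$ are rigid if and
only if $G$ is $SL(2,\R)$, $SL(3,\R)$ or $Sp(2,\R)$. Every other group has a
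non-rigid one with nonsingular infinitesimal character, which can be taken
integral if the rank is at most three.
\end{theorem}

\begin{proof}
The case of $SL(2,\R)$ is classical, and rank two has been settled above. Let the
rank be at least three. Choose simple roots $\alpha,\beta,\eta$ which form a
connected subdiagram, in this order, and let $R$ be the root system they span. In
the usual coordinates on $\check R$, we may arrange one of the following:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
type of $\check R$ & $\check\alpha$ & positive coroots with odd coefficient of
$\check\alpha$\\ \hline
$A_3$ & $e_1-e_2$ & $e_1-e_j$ $(j=2,3,4)$\\
$B_3$ & $e_3$ & $e_1,\ e_2,\ e_3$\\
$C_3$ & $e_1-e_2$ & $e_1\pm e_j$ $(j=2,3)$\\ \hline
\end{tabular}
\end{center}
Let $\lambda$ take the value $-1$ on $\check\alpha$, $\check\beta$ and
$\check\eta$, and the value $-1/n$ on the other simple coroots, with $n$ large.
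Its integral root system is $R$. Choose $\sigma$ so that $\alpha$ is a parity root
and $\beta$, $\eta$ are not. The last column of the table then lists the coroots
of the positive parity roots. Put $\gamma'=(\sigma,\lambda)$.

Let $Q$ be the standard parabolic subgroup attached to $\alpha$, with Levi factor
$L$. Let $F$ be the finite dimensional submodule of the principal series module of
$L$ with parameter $\gamma'$. We claim that $\Ind_Q^GF$ is irreducible.

The long intertwining operator $\Ind_{\overline Q}^GF\to\Ind_Q^GF$ has the
irreducible image $\gamma'$. It is a product of operators induced from the Levi
subgroups $L'\supset L$ of semisimple rank two \cite[\S3]{SV}. So it suffices to
show that $F$ induces irreducibly to each $L'$, since then every factor is an
isomorphism. This can be checked on the derived group of $L'$. If the roots of
$L'$ are not all in $R$, then $\pm\alpha$ are its only integral roots. In that
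case the claim is clear for type $A_1\times A_1$, and otherwise it was shown in
the proof of Proposition~\ref{prop:nonint}(2).

Suppose that the roots of $L'$ lie in $R$. One of its simple roots is $\alpha$,
and the coroot of the other is
\begin{align*}
&e_2-e_3,\ e_2-e_4\text{ or }e_3-e_4 && \text{in type }A_3,\\
&e_1-e_3,\ e_2-e_3\text{ or }e_1\pm e_2 && \text{in type }B_3,\\
&e_2\pm e_3,\ 2e_2\text{ or }2e_3 && \text{in type }C_3.
\end{align*}
None of these belongs to a parity root. Also, $\alpha$ is a long root whenever
$L'$ is of type $B_2$. For type $A_1\times A_1$, irreducibility is immediate. For
type $A_2$, the induced module is the kernel of $X(4)\to X(1)$, which is $4$. For
type $B_2$, it is the kernel of $X(4')\to X(2')\oplus X(3')$, which is $4'$. This
proves the claim.

Now let $s=s_\alpha$ and $V=I(s\sigma,s\lambda)$. By induction in stages,
$\gamma'=\Ind_Q^GF$ is a quotient of $V$. We have $c(s\sigma,s\lambda)=0$, so the
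floors of $V$ are given by Theorem~\ref{thm:general}. By \eqref{eq:std} and (W5),
\[
[V]=v^{-1}\gamma'+\sum X_v(\delta),
\]
where $\delta$ runs over the Cayley transforms of $\gamma'$ through $\alpha$.
Hence $\gamma'$ occurs only in the second floor.

The Cartan involution of $\delta$ acts on the roots by $-s_\alpha$. So $\beta$ is
complex and lowers $\delta$. The involution of $s_\beta\times\delta$ is minus the
reflection in $s_\beta\alpha$, a root which pairs negatively with $\check\eta$. So
$\eta$ is complex and lowers $s_\beta\times\delta$. By (W5), $X_v(\delta)$ has a
term of degree $-2$. Thus $V$ has at least three floors.

If $V$ were rigid, $\soc^2V$ would lie in the radical of $V$. It would then map to
zero in the irreducible quotient $\gamma'$. This contradicts the fact that
$\gamma'$ occurs only in the second floor.
\end{proof}

\end{document}
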